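\documentclass[11pt,reqno]{amsproc}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\Rr}{\mathbb R}
\newcommand{\tc}{\widetilde c}
\newcommand{\hc}{\widehat c}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\io}{\int_\Omega}
\DeclareMathOperator{\dv}{div}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\par\nopagebreak\noindent\ignorespaces}

\title[Global existence and stability for the NPNS system]{A short proof of global existence and stability for the Nernst-Planck-Navier-Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

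\begin{abstract}
Constantin and Ignatova showed that the two dimensional Nernst-Planck-Navier-Stokes system has unique global solutions for large data, with blocking or selective boundary conditions, and that in the blocking and uniform selective cases these solutions tend to Boltzmann states. We give a short proof which treats all the boundary conditions together. One linear inequality leads from the entropy bound to pointwise bounds. One algebraic identity yields the uniqueness of the Boltzmann state and exponential convergence to it.
\end{abstract}

\keywords{ionic electrodiffusion, Nernst-Planck, Navier-Stokes, Poisson-Boltzmann, relative entropy, Moser iteration}
\thanks{MSC Classification: 35Q30, 35Q35, 35Q92.}

\maketitle

\section{Introduction}

Ions dissolved in a viscous fluid diffuse, drift along the electric field and are carried by the flow, which they drive in turn through the electric force. When $N$ species occupy a bounded connected domain $\Omega\subset\Rr^2$ with smooth boundary, their concentrations $c_i(x,t)\ge0$ satisfy the Nernst-Planck equations
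\begin{equation}\label{np}
\pa_tc_i+u\cdot\na c_i=D_i\dv J_i,\qquad J_i=\na c_i+z_ic_i\na\Phi,
\end{equation}
with arbitrary diffusivities $D_i>0$ and valences $z_i\in\Rr$. The normalized electric potential is determined by the charge density and by a prescribed voltage $W(x)$,
\begin{equation}\label{poi}
-\epsilon\Delta\Phi=\rho=\sum_{i=1}^Nz_ic_i,\qquad \Phi_{|\pa\Omega}=W,
\end{equation}
and the velocity solves the Navier-Stokes equations
\begin{equation}\label{nse}
\pa_tu+u\cdot\na u-\nu\Delta u+\na\pi=-\kappa\rho\na\Phi,\qquad\dv u=0,\qquad u_{|\pa\Omega}=0 .
\end{equation}
The rescaled permittivity $\epsilon$, the viscosity $\nu$ and the thermal energy $\kappa$ are positive constants.

The $i$-th species is held at a constant concentration $\gamma_i>0$ on a measurable set $S_i\subset\pa\Omega$ and cannot cross the remaining boundary:
\begin{equation}\label{bc}
c_i=\gamma_i\ \text{ on }S_i,\qquad J_i\cdot n=0\ \text{ on }\pa\Omega\setminus S_i .
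\end{equation}
Either $S_i$ has positive length, or it is empty and we call the species blocked. In the terminology of \cite{ci}, the conditions \eqref{bc} are \emph{blocking} if every species is blocked, \emph{uniform selective} if $W$ equals a constant $w_i$ on each $S_i$, and \emph{general selective} otherwise. We refer to the first two together as the \emph{equilibrium case}. For a blocked species we put $\gamma_i=1$ and $w_i=0$.

A Boltzmann state is a solution of
\begin{equation}\label{pb}
c_i^*=Z_i^{-1}e^{-z_i\Phi^*},\qquad-\epsilon\Delta\Phi^*=\sum_{i=1}^Nz_ic_i^*,\qquad\Phi^*_{|\pa\Omega}=W,
\end{equation}
with constants $Z_i>0$. In the equilibrium case the boundary values, and the conserved masses $I_i=\io c_i(0)$ of the blocked species, dictate the choice
\begin{equation}\label{zi}
Z_i^{-1}=\gamma_ie^{z_iw_i}\ \text{ if }S_i\ne\emptyset,\qquad
Z_i^{-1}=I_i\Big(\io e^{-z_i\Phi^*}\Big)^{-1}\ \text{ if }S_i=\emptyset .
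\end{equation}
With general selective conditions the system can be unstable \cite{rz}. The book \cite{rubi} describes the physical background.

In the absence of a fluid, global existence and convergence to equilibrium were studied in \cite{gg,bhn,choi,bd}. Results for the coupled system were obtained in \cite{ryham,schmuck}, and Bothe, Fischer and Saal \cite{bfs} settled the two dimensional problem for blocked ions and a Robin condition on $\Phi$. The theorem for the Dirichlet condition on $\Phi$ is due to Constantin and Ignatova \cite{ci}: solutions are global under all the conditions \eqref{bc}, and in the equilibrium case they converge to the state \eqref{pb}, \eqref{zi}. Their proof bounds $\Phi$ by means of the Green's function, extracts space-time bounds from the dissipation, and climbs through $L^2$, $L^p$, $H^1$ and $H^2$ to a pointwise bound on $c_i$, repeatedly covering the time axis by short intervals. It also relies on an analysis of the Poisson-Boltzmann equation and on a local theory in $W^{2,q}$. Lee \cite{lee} treated two species in three dimensions with a Robin condition. Recently Abdo \cite{abdo} proved exponential convergence through weighted logarithmic Sobolev inequalities, taking a positive global classical solution and a Boltzmann state as given.

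In this paper we prove the theorem of \cite{ci} by a shorter route. Let $Q$ and $B$ be, roughly, the suprema in time of $\sum\|c_i\|_{L^2}^2$ and of $\|\na\Phi\|_{L^4}^4$. The first step of Moser's iteration gives $Q\le\Gamma B$, whatever the velocity. The entropy bound and the Poisson equation give $B\le\delta Q+\Gamma_\delta$ for every $\delta>0$. So both quantities are bounded, and the remaining steps of the same iteration bound $c_i$ pointwise. The boundary conditions enter this argument only through the space of test functions. Because the pointwise bound comes first, solutions can be constructed by a single Picard iteration in $L^2$. For the same reason the long time behavior needs only the Poincar\'e inequality and one identity for the energy. The Boltzmann state is produced along the way, and neither a theory of \eqref{pb} nor a logarithmic Sobolev inequality is required.

The tools are known, and our contribution is the economy with which they are combined. The energy and the variables $c_ie^{z_i\Phi}$ are used as in \cite{ci}. The iteration is that of Moser and Alikakos \cite{alikakos}; in \cite{bfs,lee} it is applied to this system after an $L^2$ bound has been proved separately. The use of an $L\log L$ bound as a source of smallness goes back to \cite{bhn} and appears in \cite{bfs}; compare also \cite{jl}. The comparison with the Boltzmann distribution of the current potential is used in \cite{bd,abdo}, and our identity \eqref{three} is a form of the entropy sandwich of \cite{nws,chizat}.

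All conclusions of the global existence and stability theorems of \cite{ci} are recovered, with one proviso. Some of the higher order estimates are stated there without compatibility conditions, for rough $W$, or for arbitrary $S_i$, and in that generality they fail. We prove them under additional hypotheses, and Remark \ref{sharp} shows that these cannot be dropped.

Section 2 contains the energy balance, Section 3 the a priori bounds and the existence theorem, and Section 4 the convergence to Boltzmann states. The Picard iteration is carried out in Appendix A. Appendix B, on which nothing else depends, gives the estimates of highest order.

\section{Energy balance}

We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$ and assume throughout that
\begin{equation}\label{data}
0\le c_i(0)\in L^\infty(\Omega),\qquad u_0\in H_0^1(\Omega),\quad\dv u_0=0,\qquad W\in C^{1,\alpha}(\pa\Omega)
\end{equation}
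for some $\alpha>0$. The hypotheses of \cite{ci}, namely $c_i(0)\in W^{2,q}$, $u_0\in W_0^{1,p}$ and $W\in W^{3/2,p}(\pa\Omega)$ with $p=2q>4$, imply \eqref{data}. Let
\[
V_i=\{\psi\in H^1(\Omega):\psi=0\text{ on }S_i\},\qquad X_i=L^2(0,T;V_i)\cap H^1(0,T;V_i')\subset C([0,T];L^2).
\]
Besides the Sobolev and Poincar\'e inequalities we use three textbook facts.

\smallskip\noindent
(E) \cite{gt} The harmonic extension $\Phi_W$ of $W$ belongs to $C^1(\overline\Omega)$. The difference $\phi=\Phi-\Phi_W$ obeys $\|\phi\|_{W^{2,r}}\le C_r\|\rho\|_r$ for $1<r<\infty$. In particular $\|\na\phi\|_4\le C\|\rho\|_{4/3}$ and $\|\na\phi\|_\infty\le C\|\rho\|_4$.

\smallskip\noindent
(NS) \cite{cf} For a force $f\in L^2(0,T;L^2)$, the two dimensional Navier-Stokes equations have a unique solution in $C([0,T];H_0^1)\cap L^2(0,T;H^2)\cap H^1(0,T;L^2)$. It satisfies the energy equality and, with $\mathbb P$ the Leray projector,
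\begin{equation}\label{enstrophy}
\frac d{dt}\|\na u\|_2^2+\frac1C\|u\|_{H^2}^2\le C\|u\|_2^2\|\na u\|_2^4+C\|\mathbb Pf\|_2^2 .
\end{equation}

\smallskip\noindent
(L) \cite{lm} Let $a(t)$ be a measurable, uniformly bounded family of bilinear forms on $V_i$ with $a(t)(v,v)\ge C^{-1}\|v\|_{H^1}^2-C\|v\|_2^2$. For $v(0)\in L^2$ and $f\in L^2(0,T;V_i')$, the equation $\pa_tv+a(t)(v,\cdot)=f$ has a unique solution in $X_i$, bounded in terms of the data and these constants.

\smallskip
We also use the chain rule $\frac d{dt}\io G(v)=\langle\pa_tv,G'(v)\rangle$, valid for $v\in X_i$ if $G'$ is Lipschitz and $G'(0)=0$. The corresponding transport term $\io v\,u\cdot\na G'(v)$ vanishes, because $v\na G'(v)$ is a gradient.

A \emph{solution} on $[0,T]$ consists of bounded nonnegative $c_i$ with $c_i-\gamma_i\in X_i$ and
\begin{equation}\label{weak}
\langle\pa_tc_i,\psi\rangle=\io(c_iu-D_iJ_i)\cdot\na\psi\qquad\text{for all }\psi\in V_i\text{ and a.e. }t,
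\end{equation}
together with $\Phi$ given by \eqref{poi} and the solution $u$ of \eqref{nse} given by (NS). This class contains the strong solutions of \cite{ci}. The choice $\psi=1$ shows that blocked species conserve their mass. The letter $\Gamma$ denotes constants which depend on the parameters and the data. \emph{In the equilibrium case they do not depend on $T$.} In the general selective case they may increase with $T$.

We fix explicit reference concentrations, equal to $\gamma_i$ on $S_i$:
\[
\overline c_i=\gamma_ie^{z_i(w_i-\Phi_W)}\ \text{ in the equilibrium case},\qquad\overline c_i=\gamma_i\ \text{ otherwise}.
\]
With $H(a|b)=\io(a\log\frac ab-a+b)\ge0$, the energy and the dissipation are
\[
\cE=\cF(c)+\frac1{2\kappa}\|u\|_2^2,\qquad
\cF(c)=\sum_iH(c_i|\overline c_i)+\frac\epsilon2\|\na\phi\|_2^2,\qquad
\cD=\sum_iD_i\int_{\{c_i>0\}}\frac{|J_i|^2}{c_i}.
\]
Since $\overline c_i$ is bounded above and away from zero,
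\begin{equation}\label{llogl}
\io c_i\log(2+c_i)\le C(1+\cE).
\end{equation}

For $\eta>0$ let $\cE_\eta$ be the energy with $H(c_i+\eta|\overline c_i+\eta)$ in place of $H(c_i|\overline c_i)$, and put $h_i^\eta=\log(\overline c_i+\eta)+z_i\Phi_W$. We test \eqref{weak} with
\[
\psi_i=\log\frac{c_i+\eta}{\overline c_i+\eta}+z_i\phi\in V_i,\qquad
\na\psi_i+\na h_i^\eta=\na\log(c_i+\eta)+z_i\na\Phi=\frac{J_i+\eta z_i\na\Phi}{c_i+\eta},
\]
and sum in $i$. By the chain rule and $\langle\pa_t\rho,\phi\rangle=\frac\epsilon2\frac d{dt}\|\na\phi\|_2^2$, the left side is the derivative of the ionic part of $\cE_\eta$. On the right, $\sum_i\io c_iu\cdot\na(\psi_i+h_i^\eta)=\io\rho u\cdot\na\Phi$, and this cancels against the energy equality for \eqref{nse} divided by $\kappa$. Thus
\[
\frac{d\cE_\eta}{dt}+\sum_iD_i\io\frac{|J_i|^2+\eta z_iJ_i\cdot\na\Phi}{c_i+\eta}+\frac\nu\kappa\|\na u\|_2^2=\sum_i\io(D_iJ_i-c_iu)\cdot\na h_i^\eta .
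\]
We integrate in time and let $\eta\to0$. As $J_i=0$ a.e. on $\{c_i=0\}$, monotone and dominated convergence give
\begin{equation}\label{balance}
\frac{d\cE}{dt}+\cD+\frac\nu\kappa\|\na u\|_2^2=\sum_i\io(D_iJ_i-c_iu)\cdot\na h_i^0 .
\end{equation}

In the equilibrium case each $h_i^0$ is constant and the right side vanishes. Otherwise $\na h_i^0=z_i\na\Phi_W$. The terms containing $J_i$ are then at most $C\cD^{1/2}(1+\cE)^{1/2}$, by \eqref{llogl}. The remaining terms add up to the negative of
\[
\io\rho\,u\cdot\na\Phi_W=\epsilon\sum_{j,k}\io(\pa_ju_k+\pa_ku_j)\,\pa_j\phi\,\pa_k\Phi_W .
\]
This identity follows from $\rho=-\epsilon\Delta\phi$ and $\Delta\Phi_W=0$ by integration by parts for divergence-free $u\in C_0^\infty$, and then by density. Its right side is at most $C\|\na u\|_2\,\cE^{1/2}$ in absolute value. The inequalities of Young and Gronwall complete the proof of the following statement.

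\begin{thm}\label{energy}
Every solution on $[0,T]$ satisfies
\[
\sup_{0\le t\le T}\cE+\int_0^T\big(\cD+\|\na u\|_2^2\big)\,dt\le\Gamma .
\]
In the equilibrium case $\frac d{dt}\cE=-\cD-\frac\nu\kappa\|\na u\|_2^2$.
\end{thm}

\section{Global existence for blocking and selective boundary conditions}

\step{Step 1: A linear inequality.}
Let $u\in L^\infty(0,T;H_0^1)$ be divergence-free and $0\le\lambda\le1$. We consider solutions $v\in X_i$ of $\pa_tv+u\cdot\na v=\dv(D_i\na v+F)+\lambda v$, in the sense that
\begin{equation}\label{lin}
\langle\pa_tv,\psi\rangle+\io(D_i\na v+F-vu)\cdot\na\psi=\lambda\io v\psi\qquad\text{for all }\psi\in V_i .
\end{equation}

\begin{lem}\label{moser}
Suppose that $|F|\le b\,(1+|v|)$ and $\beta=1+\sup_t\|b\|_4^4<\infty$. Let $Y_p=\sup_t\io(1+|v|^p)$. Then
\begin{align}
Y_p&\le\max\Big\{\io(1+|v(0)|^p),\ Cp^6\beta\,Y_{p/2}^2\Big\}\qquad(2\le p<\infty),\label{rung}\\
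\sup_t\|v\|_\infty&\le C\beta\,\big(1+\|v(0)\|_\infty+Y_1\big),\label{sup}
\end{align}
where $C\ge1$ depends only on $\Omega$ and $D_i$.
\end{lem}

\begin{proof}
We truncate the power at a height $L\ge1$. Define $G$ and $w$ by
\[
G(0)=G'(0)=0,\qquad G''(s)=p(p-1)\min(|s|,L)^{p-2},\qquad w=1+|v|\min(|v|,L)^{\frac p2-1}.
\]
Then $G(s)$ increases to $|s|^p$ as $L\to\infty$, $\|w\|_1\le Y_{p/2}$, and pointwise
\[
2|\na w|^2\le G''(v)|\na v|^2,\quad\ G''(v)(1+|v|)^2\le4p^2w^2,\quad\ vG'(v)\le p^2w^2,\quad\ 1+G(v)\le p^2w^2 .
\]
Let $y=\io(1+G(v))$ and $\Lambda=p^4\beta$. Taking $\psi=G'(v)$ in \eqref{lin} and using Young's inequality, we find
\[
y'+D_i\|\na w\|_2^2\le\frac{2p^2}{D_i}\|bw\|_2^2+p^2\|w\|_2^2\le C\Lambda^{1/2}\|w\|_4^2 .
\]
We add to this $p^{-2}\Lambda y\le\Lambda\|w\|_2^2$. The planar inequalities of Ladyzhenskaya and Nash,
\[
\|w\|_4^2\le C\|w\|_2(\|\na w\|_2+\|w\|_2),\qquad\|w\|_2^2\le C\|w\|_1(\|\na w\|_2+\|w\|_1),
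\]
applied in turn, give
\[
y'+p^{-2}\Lambda y+D_i\|\na w\|_2^2\le\frac{D_i}2\|\na w\|_2^2+C\Lambda\|w\|_2^2\le D_i\|\na w\|_2^2+C\Lambda^2Y_{p/2}^2 .
\]
Hence $y\le\max\{y(0),Cp^2\Lambda Y_{p/2}^2\}$, and \eqref{rung} follows as $L\to\infty$.

Let $a_n$ be the larger of $Y_{2^n}^{2^{-n}}$ and $(1+|\Omega|)(1+\|v(0)\|_\infty)$. By \eqref{rung}, $a_n\le(2^{6n}C\beta)^{2^{-n}}a_{n-1}$. The product of these factors over $n\ge1$ is $2^{12}C\beta$, which proves \eqref{sup}.
\end{proof}

\step{Step 2: Pointwise bounds.}
Given a solution on $[0,T]$, consider the finite quantities
\[
Q=\sum_i\sup_t\|c_i\|_2^2,\qquad B=1+\sup_t\|\na\Phi\|_4^4 .
\]
The function $v=c_i-\gamma_i$ solves \eqref{lin} with $F=D_iz_ic_i\na\Phi$ and $\lambda=0$. We may therefore take $b=C|\na\Phi|$, so that $\beta\le CB$. Moreover $Y_1\le\Gamma$, by \eqref{llogl} and Theorem \ref{energy}. The case $p=2$ of \eqref{rung} yields
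\begin{equation}\label{QB}
Q\le\Gamma B .
\end{equation}
In the other direction, for $K\ge2$, H\"older's inequality gives
\[
\io c_i^{4/3}\le K^{1/3}\io c_i+\Big(\int_{\{c_i>K\}}c_i\Big)^{2/3}\Big(\io c_i^2\Big)^{1/3},
\]
and $\int_{\{c_i>K\}}c_i\le\Gamma/\log K$ by \eqref{llogl}. We cube this inequality and use $\|\na\phi\|_4\le C\|\rho\|_{4/3}$ to obtain
\begin{equation}\label{BQ}
B\le\Gamma\Big(K+\frac Q{(\log K)^2}\Big).
\end{equation}
For $K$ large, \eqref{QB} and \eqref{BQ} imply $Q+B\le\Gamma$. Now \eqref{sup} bounds $\|c_i\|_\infty$, and by (E),
\begin{equation}\label{bounded}
\sup_{0\le t\le T}\big(\|c_i\|_\infty+\|\Phi\|_{W^{1,\infty}}+\|\phi\|_{W^{2,r}}\big)\le\Gamma\qquad\text{for each }r<\infty .
\end{equation}
Finitely many applications of \eqref{rung} bound $\sup_t\|c_i\|_p$, $2\le p<\infty$, using only the $L^p$ norms of the initial concentrations.

\step{Step 3: Bounds for derivatives.}
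Let
\[
\tc_i=c_ie^{z_i\Phi},\qquad\cN=\|\na u\|_2^2+\sum_i\|\na\tc_i\|_2^2 .
\]
Since $\na\tc_i=e^{z_i\Phi}J_i$, the bound \eqref{bounded} and Theorem \ref{energy} show that
\begin{equation}\label{ND}
\cN\le\Gamma\big(\cD+\|\na u\|_2^2\big),\qquad\int_0^T\cN\,dt\le\Gamma .
\end{equation}
The identities $\rho\na\Phi=\sum_iJ_i-\na\sum_ic_i$ and $-\epsilon\Delta\pa_t\phi=\dv(\sum_iD_iz_iJ_i-\rho u)$ give
\begin{equation}\label{forces}
\|\mathbb P(\rho\na\Phi)\|_2^2+\|\pa_t\Phi\|_{H_0^1}^2\le\Gamma\cN .
\end{equation}
From \eqref{enstrophy} and Gronwall's inequality we deduce
\begin{equation}\label{ubound}
\sup_{0\le t\le T}\|\na u\|_2^2+\int_0^T\big(\|u\|_{H^2}^2+\|u\|_\infty^2\big)\,dt\le\Gamma .
\end{equation}

By \eqref{forces} we may test \eqref{weak} with $e^{z_i\Phi}\psi$. This shows that, weakly against $V_i$,
\begin{equation}\label{tilde}
\pa_t\tc_i+u\cdot\na\tc_i-D_i\Delta\tc_i=g_i:=z_i\tc_i(\pa_t\Phi+u\cdot\na\Phi)-D_iz_i\na\Phi\cdot\na\tc_i,\qquad\|g_i\|_2^2\le\Gamma\cN .
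\end{equation}
The boundary conditions are now linear and independent of time: $\tc_i=\gamma_ie^{z_iW}$ on $S_i$ and $\pa_n\tc_i=0$ elsewhere. Let $\ell_i$ minimize the Dirichlet integral over $\gamma_ie^{z_i\Phi_W}+V_i$, and let $A_i$ be the operator associated with the Dirichlet integral on $V_i$. Then $\theta=\tc_i-\ell_i\in X_i$ is the unique solution, with its initial value, of the linear equation
\[
\pa_t\theta+u\cdot\na\theta+D_iA_i\theta=g_i-u\cdot\na\ell_i\in L^2(0,T;L^2).
\]
Start from a time $s$ at which $\theta(s)\in V_i$. Galerkin approximation by eigenfunctions of $A_i$, with multiplier $A_i\theta$, shows that $A_i\theta$ and $\pa_t\theta$ belong to $L^2(s,T;L^2)$, because $u\in L^2(0,T;L^\infty)$. We have $A_i\theta=-\Delta\tc_i$ and $\|\na\tc_i\|_2^2=\|\na\theta\|_2^2+\|\na\ell_i\|_2^2$. So we may multiply \eqref{tilde} by $-\Delta\tc_i$, sum in $i$ and add \eqref{enstrophy}:
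\[
\cN'+\sum_iD_i\|\Delta\tc_i\|_2^2\le\Gamma\big(1+\|u\|_\infty^2\big)\cN .
\]
In view of \eqref{ubound}, it follows that
\begin{equation}\label{Nbound}
\cN(t)+\sum_i\int_s^t\big(\|\Delta\tc_i\|_2^2+\|\pa_t\tc_i\|_2^2\big)\le\Gamma\Big(\cN(s)+\int_s^t\cN\Big),\qquad s\le t\le T,
\end{equation}
where $\pa_t\tc_i$ is estimated from \eqref{tilde}. Almost every $s$ is allowed, and so is $s=0$ if $c_i(0)-\gamma_i\in V_i$ for all $i$.

\begin{thm}\label{global}
Assume \eqref{data}. With blocking, uniform selective or general selective boundary conditions, the system \eqref{np}--\eqref{bc} has a unique solution on $[0,\infty)$. For all $T>0$ and $r<\infty$ it satisfies
\begin{gather*}
\sup_{0\le t\le T}\big(\|c_i\|_\infty+\|\tc_i\|_\infty+\|\Phi\|_{W^{1,\infty}}+\|\Phi-\Phi_W\|_{W^{2,r}}+\|u\|_{H^1}\big)\le\Gamma,\\
\int_0^T\big(\|\na\tc_i\|_2^2+\|\pa_t\Phi\|_r^2+\|\na\pa_t\Phi\|_2^2+\|u\|_{H^2}^2\big)\,dt\le\Gamma .
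\end{gather*}
The solution is strong: the equations hold almost everywhere, and for every $\tau>0$,
\begin{equation}\label{strong}
\sup_{\tau\le t\le T}\big(\|\na c_i\|_2^2+\|\na\tc_i\|_2^2\big)+\int_\tau^T\big(\|\pa_t\tc_i\|_2^2+\|\Delta\tc_i\|_2^2\big)\,dt\le\Gamma_\tau .
\end{equation}
One may take $\tau=0$ if each $c_i(0)$ belongs to $H^1$ and equals $\gamma_i$ on $S_i$.

In the equilibrium case none of the constants depends on $T$. Moreover, for $2\le p\le\infty$, the norm $\sup_{t\ge0}\|c_i\|_p$ is then bounded in terms of the parameters, the domain, $\max_j\|c_j(0)\|_p$, $\|u_0\|_2$ and $\|\Phi_W\|_{W^{1,4}}$. The last of these is at most $C\|W\|_{H^{3/2}(\pa\Omega)}$.
\end{thm}

\begin{proof}
The estimates are \eqref{bounded}--\eqref{ubound} and \eqref{Nbound}. For $\tau>0$ we choose $s\in(0,\tau)$ with $\cN(s)\le\Gamma/\tau$, which \eqref{ND} permits. The final assertion records what was used in Step 2. Existence and uniqueness follow from \eqref{bounded} and the contraction argument in Appendix A.
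\end{proof}

\section{Global stability for blocking and uniform selective boundary conditions}

This section concerns the equilibrium case. A blocked species of zero mass vanishes identically and can be deleted, so we assume $I_i>0$.

\step{Step 1: An identity for the energy.}
Call a bounded nonnegative $c=(c_1,\dots,c_N)$ \emph{admissible} if $\io c_i=I_i$ for every blocked species. If $\Phi$ is its potential, let
\[
\hc_i=m_ie^{-z_i\Phi},\qquad m_i=\gamma_ie^{z_iw_i}\ \text{ if }S_i\ne\emptyset,\qquad m_i=I_i\Big(\io e^{-z_i\Phi}\Big)^{-1}\ \text{ if }S_i=\emptyset .
\]
The bounded solutions of \eqref{pb}, \eqref{zi} are exactly the admissible $c$ with $c=\hc$. For any admissible $c$ and $c'$,
\begin{equation}\label{three}
\cF(c')-\cF(c)=\sum_i\big[H(c_i'|\hc_i)-H(c_i|\hc_i)\big]+\frac\epsilon2\|\na(\Phi'-\Phi)\|_2^2 .
\end{equation}
Indeed, replacing $\hc_i$ by $\overline c_i$ in the bracket adds $\io(c_i'-c_i)\log(\hc_i/\overline c_i)$ to it. The logarithm is $-z_i\phi$ plus a constant. That constant is zero unless the species is blocked, and in that case $c_i'-c_i$ has mean zero. The added terms therefore sum to $-\io(\rho'-\rho)\phi=-\epsilon\io\na(\phi'-\phi)\cdot\na\phi$, and \eqref{three} follows by completing the square.

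\step{Step 2: The Boltzmann state.}
Now let $c=c(t)$ be the solution. The function $\tc_i-m_i=e^{z_i\Phi}(c_i-\hc_i)$ either vanishes on $S_i$ or has mean zero with respect to $e^{-z_i\Phi}dx$. By \eqref{bounded}, this weight and $\hc_i$ are bounded above and away from zero, uniformly in time. The Poincar\'e inequality and the elementary bound $H(a|b)\le\io(a-b)^2/b$ give
\begin{equation}\label{poincare}
\sum_i\big(\|c_i-\hc_i\|_2^2+H(c_i|\hc_i)\big)\le\Gamma\cN .
\end{equation}
By \eqref{ND} and \eqref{bounded} there are times $t_n$ such that $\cN(t_n)\to0$ and $\Phi(t_n)$ converges uniformly. Then $\hc(t_n)$ converges uniformly to some $c^*$, and $c(t_n)\to c^*$ in $L^2$ by \eqref{poincare}. Passing to the limit in \eqref{poi}, we see that $c^*$ solves \eqref{pb}, \eqref{zi}.

With $c=c^*$, the identity \eqref{three} reads
\[
\cF(c')-\cF(c^*)=\sum_iH(c_i'|c_i^*)+\frac\epsilon2\|\na(\Phi'-\Phi^*)\|_2^2 .
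\]
Thus any bounded solution of \eqref{pb}, \eqref{zi} is the strict minimizer of $\cF$ over the admissible set, and so there is only one. The same formula and Taylor's theorem show that $\cR(t)=\cE(t)-\cF(c^*)$ satisfies
\begin{equation}\label{coercive}
\|c-c^*\|_2^2+\|u\|_2^2\le\Gamma\cR .
\end{equation}

\step{Step 3: Decay.}
With $c=c(t)$ and $c'=c^*$, the identity \eqref{three} gives $\cF(c)-\cF(c^*)\le\sum_iH(c_i|\hc_i)$. Therefore, by \eqref{poincare}, \eqref{ND} and Theorem \ref{energy},
\[
\cR\le\Gamma\cN,\qquad\cN\le-\Gamma\frac{d\cR}{dt}.
\]
Hence $\cR(t)+\int_t^\infty\cN\le\Gamma e^{-2\lambda t}$ for some $\lambda\in(0,1]$. Averaging \eqref{Nbound} over $s\in(t-1,t)$, we get $\cN(t)\le\Gamma e^{-2\lambda t}$ for $t\ge1$. Together with \eqref{coercive} and
\[
\na(c_i-c_i^*)=e^{-z_i\Phi}\na\tc_i-z_i(c_i-c_i^*)\na\Phi-z_ic_i^*\na(\Phi-\Phi^*),
\]
this proves that $c-c^*$ and $u$ decay in $H^1$.

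Finally, $v=e^{\lambda t}(c_i-c_i^*)$ solves \eqref{lin} with
\[
F=D_iz_iv\na\Phi+e^{\lambda t}c_i^*\big(D_iz_i\na(\Phi-\Phi^*)-u\big).
\]
The decay just proved bounds the second term in $L^4$ and $v$ in $L^1$, uniformly in time. By \eqref{sup}, $v$ is bounded. In particular $c_i$ is bounded away from zero for large $t$, and then $\cD\le\Gamma\cN$. We have proved the following.

\begin{thm}\label{stable}
Assume \eqref{data}, and let the boundary conditions be blocking or uniform selective. The problem \eqref{pb}, \eqref{zi} has exactly one bounded solution $(c^*,\Phi^*)$. There is $\lambda>0$ such that, for each $r<\infty$ and all $t\ge1$,
\[
\|c_i-c_i^*\|_\infty+\|c_i-c_i^*\|_{H^1}+\|\na\tc_i\|_2+\|\Phi-\Phi^*\|_{W^{2,r}}+\|u\|_{H^1}\le\Gamma e^{-\lambda t}.
\]
Moreover $\cD(t)\to0$ as $t\to\infty$.
\end{thm}

\section{Appendix A: Construction of the solution}

Fix $T,R>0$. Let $P$ be the nearest point projection of $L^2$ onto the closed convex set $\{\|f\|_4\le R\}$. It does not increase $L^2$ distances. In this appendix $C$ may depend on $T$, $R$ and the data.

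Given $\sigma\in C([0,T];L^2)$, we solve three problems in succession. First, let $\Phi$ solve \eqref{poi} with $P\sigma$ in place of $\rho$. By (E), $\|\na\Phi\|_\infty\le C$. Second, let $u$ solve the Navier-Stokes equations with force $f=-\kappa(P\sigma)\na\Phi$. By (NS), $\|u\|_{H^1}\le C$. Third, let $c_i$ solve \eqref{weak}, which is now linear. By (L) it has a unique solution with $c_i-\gamma_i\in X_i$, and $\|c_i\|_2\le C$. Testing with $\min(c_i,0)\in V_i$ gives $\frac d{dt}\|\min(c_i,0)\|_2^2\le C\|\min(c_i,0)\|_2^2$, so $c_i\ge0$. By \eqref{sup}, $c_i\le C$. None of these bounds depends on $\sigma$. We set $\mathcal S\sigma=\sum_iz_ic_i\in C([0,T];L^2)$.

Take a second function $\sigma'$, and write $\delta\sigma=\sigma-\sigma'$, $\delta u=u-u'$ and so on. By (E), $\|\na\delta\Phi\|_4\le C\|\delta\sigma\|_2$, and hence $\|\delta f\|_2\le C\|\delta\sigma\|_2$. Since $|\io(\delta u\cdot\na u')\cdot\delta u|\le C\|\delta u\|_2\|\na\delta u\|_2$, we have
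\[
\frac d{dt}\|\delta u\|_2^2\le C\big(\|\delta u\|_2^2+\|\delta\sigma\|_2^2\big).
\]
The difference $\delta c_i$ solves \eqref{lin} with $\lambda=0$ and
\begin{equation}\label{Fdiff}
F=D_iz_i\big(\delta c_i\na\Phi+c_i'\na\delta\Phi\big)-c_i'\,\delta u .
\end{equation}
Testing with $\delta c_i$ gives
\[
\frac d{dt}\|\delta c_i\|_2^2+D_i\|\na\delta c_i\|_2^2\le\frac1{D_i}\|F\|_2^2\le C\big(\|\delta c_i\|_2^2+\|\delta u\|_2^2+\|\delta\sigma\|_2^2\big).
\]
By Gronwall's inequality, $\|(\mathcal S\sigma-\mathcal S\sigma')(t)\|_2^2\le C\int_0^t\|\delta\sigma\|_2^2$. Some power of $\mathcal S$ is therefore a contraction, and $\mathcal S$ has exactly one fixed point $\rho$.

The charge density of any solution on $[0,T]$ is a fixed point of $\mathcal S$ when $R$ is large, and it determines $\Phi$, $u$ and $c$. This proves uniqueness. For existence, choose $R$ strictly larger than $\|\rho(0)\|_4$ and than the bound on $\|\rho\|_4$ which \eqref{bounded} provides for solutions on intervals $[0,T']$, $T'\le T$. The fixed point is bounded and continuous in $L^2$, so $\|\rho(t)\|_4$ is continuous. Up to the first time at which this norm equals $R$ we have $P\rho=\rho$, and thus a solution of the original system. By \eqref{bounded} there is no such time. As $T$ is arbitrary, the solution is global.

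\section{Appendix B: Estimates of highest order}

Let $p=2q>4$. We denote by $M_p$ the space of divergence-free fields in $H^1(0,T;L^p)\cap L^2(0,T;W^{2,p}\cap W_0^{1,p})$, and by $\mathcal B_p$ the set of their values at $t=0$. We use two further linear results. The solution of the evolutionary Stokes problem with force in $L^2(0,T;L^p)$ and initial value in $\mathcal B_p$ belongs to $M_p$ \cite{solo,gs}. For $1<r<\infty$, an $H^1$ solution of $\Delta v=f\in L^r$, with Dirichlet data in $W^{2-1/r,r}$ on some components of $\pa\Omega$ and $\pa_nv=0$ on the others, belongs to $W^{2,r}$, with the corresponding estimate \cite{adn}.

\begin{thm}\label{top}
For $0<\tau<T$, the solution of Theorem \ref{global} satisfies
\begin{equation}\label{top1}
\int_\tau^T\big(\|\pa_tu\|_p^2+\|u\|_{W^{2,p}}^2\big)\,dt+\sup_{\tau\le t\le T}\|\pa_tc_i\|_q\le C(\tau,T).
\end{equation}
If $W\in W^{2-1/p,p}(\pa\Omega)$, then $\sup_{0\le t\le T}\|\Phi\|_{W^{2,p}}\le\Gamma$. If in addition $S_i$ is empty or a union of components of $\pa\Omega$, then
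\begin{equation}\label{top2}
\sup_{\tau\le t\le T}\|c_i\|_{W^{2,q}}\le C(\tau,T).
\end{equation}
One may take $\tau=0$ if $u_0\in\mathcal B_p$ and the initial concentrations belong to $W^{2,q}$ and satisfy \eqref{bc}.
\end{thm}

\begin{proof}
The bound on $\Phi$ follows from \eqref{bounded}, since $\Phi_W\in W^{2,p}$. The electric force is bounded, and $\|u\cdot\na u\|_p\le C\|u\|_{H^1}\|u\|_{H^2}$ is square integrable in time. Hence $tu\in M_p$, and $u\in M_p$ if $u_0\in\mathcal B_p$.

If a bounded $v$ solves \eqref{lin} with $\lambda=0$ and an additional source $f$, then testing with $|v|^{r-2}v$ gives
\begin{equation}\label{Lr}
\frac d{dt}\|v\|_r^2\le C\|F\|_r^2+2\|f\|_r\|v\|_r,\qquad2\le r<\infty .
\end{equation}
We apply this to the increments $\delta c_i=c_i(t+h)-c_i(t)$, $0<h<1$, for which $f=0$ and $F$ is given by \eqref{Fdiff}. The quantities $\omega_r=\sum_i\|\delta c_i\|_r^2$, $r=2,q$, obey
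\begin{equation}\label{omega}
\omega_r'\le C\omega_r+C\|\delta u\|_p^2,
\end{equation}
and for $r=2$ we may keep $\sum_iD_i\|\na\delta c_i\|_2^2$ on the left. The integrals of $\|\delta u\|_p^2$ and $\omega_2$ over $(\tau/3,T)$ are $O(h^2)$, by the preceding paragraph and Theorem \ref{global}. Integrating \eqref{omega} with $r=2$ from a time in $(\tau/3,\tau/2)$ at which $\omega_2=O(h^2)$, and using $H^1\subset L^q$, we find $\int_{\tau/2}^T\omega_q=O(h^2)$. The same step with $r=q$ gives $\omega_q=O(h^2)$ on $[\tau,T]$. This proves \eqref{top1}.

For $\tau=0$ it suffices to show that $\omega_q(0)=O(h^2)$. Under the stated conditions, $v=c_i(t)-c_i(0)$ solves \eqref{lin} with $F$ of the form \eqref{Fdiff} and with the source $f=D_i\dv J_i(0)-u_0\cdot\na c_i(0)\in L^q$. Also $\|u(t)-u_0\|_p^2\le Ct$. By \eqref{Lr}, the bounded function $\omega(t)=\sum_i\|c_i(t)-c_i(0)\|_q^2$ satisfies $\omega'\le C(t+\sqrt\omega)$ and $\omega(0)=0$. Its maximum $\mu$ on $[0,h]$ then obeys $\mu\le Ch^2+Ch\sqrt\mu$, so $\mu=O(h^2)$, as required.

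Finally, at a fixed time, \eqref{tilde} is the elliptic equation
\[
D_i\Delta\tc_i=e^{z_i\Phi}\pa_tc_i+(u+D_iz_i\na\Phi)\cdot\na\tc_i-z_i\tc_i\,u\cdot\na\Phi .
\]
Here $u$ is bounded in every $L^r$, $r<\infty$, and $\na\tc_i$ is bounded in $L^2$. Elliptic regularity bounds $\tc_i$ successively in $W^{2,3/2}\subset W^{1,6}$, in $W^{2,\min(q,3)}\subset W^{1,\infty}$, and in $W^{2,q}$. Since $c_i=\tc_ie^{-z_i\Phi}$, we obtain \eqref{top2}.
\end{proof}

\begin{rem}\label{sharp}
In \cite{ci} the bound on $\|\Phi\|_{W^{2,p}}$, and \eqref{strong}, \eqref{top1}, \eqref{top2} with $\tau=0$, are stated without the additional hypotheses made here. These hypotheses cannot be dropped.

(a) If $\Phi\in W^{2,p}$, then $W\in W^{2-1/p,p}(\pa\Omega)$ by the trace theorem.

(b) If $c_i$ is bounded in $H^1$ up to $t=0$, then $c_i(0)=\gamma_i$ on $S_i$. If it is bounded in $W^{2,q}$, then $c_i(t)\to c_i(0)$ in $C^1(\overline\Omega)$, and all of \eqref{bc} holds at $t=0$.

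(c) If \eqref{top1} holds with $\tau=0$, then $u_0\in\mathcal B_p$ by definition. This space lies in the Besov space $B^1_{p,2}$, which for $p>2$ does not contain all divergence-free fields of $W_0^{1,p}$.

(d) Where $S_i$ meets its complement, \eqref{top2} can fail even for $\tau>0$. Let $\Omega$ be a disc, $S_1$ a half circle, $N=1$, $z_1=0$ and $u_0=0$, and let $c_1(0)-\gamma_1\in C_0^\infty(\Omega)$ be nonnegative and nonzero. Then $v=c_1-\gamma_1$ solves the heat equation and is positive in $\Omega$ for $t>0$. Under \eqref{top2}, $\na v$ would be continuous on $\overline\Omega\times[\tau,T]$. Both $v$ and $\pa_nv$ would then vanish at the endpoints of $S_1$, contrary to Hopf's lemma.
\end{rem}

\section{Conclusion}

Large data global existence for the planar Nernst-Planck-Navier-Stokes system rests on the two inequalities \eqref{QB} and \eqref{BQ}. They do not involve the velocity, and they take the same form for blocking and for selective boundaries. When the energy decreases, the identity \eqref{three} singles out the limiting Boltzmann state and, with the Poincar\'e inequality, gives an exponential rate of convergence.

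\end{document}
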